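# Classification of the $\mathbb Z_N$ parafermion algebras of the second series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, for every $N\ge3$, the $\mathbb Z_N$ parafermion algebras whose currents have the conformal weights $2a(N-a)/N$. They form exactly one family with one parameter, whose structure constants are those found by Zamolodchikov and Fateev in 1985. In particular, the central charge determines every correlation function. The Virasoro Ward identity and the charge conjugation symmetry are not assumed, and follow from the classification. Consequently the quantum Hall states of type $Z_N|Z_N$ are characterized by their pattern of zeros and their central charge, as Lu, Wen, Wang and Wang proposed. We also show that for the weights $pa(N-a)/N$ the central charge fails to determine the algebra when $p\ge4$, and when $p=N=3$.

## 1. Introduction

A $\mathbb Z_N$ parafermion algebra is an algebra of currents $\psi_a(z)$, $a\in\mathbb Z/N$, of fractional spin, with the fusion rule $\psi_a\times\psi_b=\psi_{a+b}$. Zamolodchikov and Fateev [ZF] introduced these algebras and studied the constraints that associativity imposes on them. The basic choice of conformal weights is $\Delta_a=pa(N-a)/N$, with $p$ a positive integer. For $p=1$ the algebra is unique, and it describes the self-dual critical points of $\mathbb Z_N$ spin systems. For $p=2$ they found a family of structure constants with one free parameter, now called the second series. Goddard and Schwimmer [GS] realized a discrete set of its members by cosets of $\widehat{\mathfrak{so}}_N$. Its representations were studied in [FZ] for $N=3$ and in [DJS] for $N\geq 5$.

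The same algebras appear in the fractional quantum Hall effect. The correlation functions of the first series are the Read–Rezayi wave functions [RR]. Those of the second series are trial states at filling $N/4$ [ERS], [SRR]. In the classification scheme of Wen and Wang [WW] the weights are encoded in the *pattern of zeros* of the wave function, and this pattern alone does not determine the state. Lu, Wen, Wang and Wang [LWWW] proposed that adding the central charge gives a complete characterization in a list of examples. The list includes the second series, which they call $Z_N|Z_N$.

The evidence for this proposal comes from four-point functions and generalized Jacobi identities. These fix the leading structure constants, but they do not close the operator algebra. The product $\psi_1(x)\psi_{-1}(y)$ has a singularity of order $4-4/N$. For $N\ge5$ its singular part can therefore contain a field of weight three about which nothing is assumed, and the usual recursion by Ward identities stops. New parameters might then enter the higher correlation functions. To our knowledge this possibility had not been excluded. In this paper we exclude it for all $N$, and we determine exactly which values of the parameter occur.

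Throughout, $N\ge3$ and $p\ge1$ are integers. We put $\Delta_a=pa(N-a)/N$ for $0\le a\le N$ and extend it periodically to $a\in\mathbb Z$. Set
$$
H_a=\Delta_a+\frac{pa^2}{N},\qquad D_{a,b}=H_{a+b}-H_a-H_b. \tag{1.1}
$$
Then $H_a=p|a|$ for $|a|\le N$, and $H_{a+N}=H_a+p(2a+N)$. Hence every $H_a$ is an integer and every $D_{a,b}$ is even.

### 1.1. Definition of the parafermion algebras

We describe an algebra by its correlation functions. To make them single valued, we multiply each current by a vertex operator of a free boson, as is done in [ZF] and [RR].

**Definition 1.1.** A *$\mathbb Z_N$ parafermion algebra of the $p$-th series* is a collection of functions $\langle\psi_{a_1}(z_1)\cdots\psi_{a_m}(z_m)\rangle$ of real variables $z_1>\dots>z_m$, where $m\geq0$ and the $a_i\in\mathbb Z/N$ have sum zero. For integer representatives $\mathbf a=(a_1,\dots,a_m)$ we put
$$
R_{\mathbf a}(\mathbf z)=\prod_{i<j}(z_i-z_j)^{2pa_ia_j/N}\,\langle\psi_{a_1}(z_1)\cdots\psi_{a_m}(z_m)\rangle , \tag{1.2}
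$$
and we require the following.

* **(A1)** $R_{\mathbf a}$ is a rational function with poles only at $z_i=z_j$. It is invariant under permutations of the pairs $(a_i,z_i)$.
* **(A2)** The empty correlator is $1$, and inserting $\psi_0$ does not change a correlator.
* **(A3)** If $\sum a_i=0$ in $\mathbb Z$, then $R_{\mathbf a}(\mathbf z)\prod_i(dz_i)^{H_{a_i}}$ is Möbius invariant.
* **(A4)** There are nonzero constants $C_{a,b}$, depending on $a,b$ modulo $N$, such that
$$
R_{a,b,\mathbf a}(x,y,\mathbf z)=(x-y)^{D_{a,b}}\bigl(C_{a,b}\,R_{a+b,\mathbf a}(y,\mathbf z)+O(x-y)\bigr).
$$

Two algebras are *isomorphic* if they differ by a rescaling $\psi_a\to s_a\psi_a$ with $s_a\ne0$ and $s_0=1$.

Axiom (A3) says that $\psi_a$ is quasi-primary of weight $\Delta_a$. Axiom (A4) is the operator product expansion
$$
\psi_a(x)\psi_b(y)=(x-y)^{\Delta_{a+b}-\Delta_a-\Delta_b}\bigl(C_{a,b}\psi_{a+b}(y)+\cdots\bigr),
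$$
with no condition on the omitted terms. We have $C_{a,b}=C_{b,a}$ and $C_{0,a}=1$. The numbers
$$
\varphi_n=\frac{C_{1,n-1}\,C_{-1,n}}{C_{1,-1}}\qquad(1\le n\le N) \tag{1.3}
$$
are invariants of the isomorphism class.

**Remark 1.2.** The functions $R_{1,\dots,1}$ are symmetric polynomials. They are the wave functions of a bosonic quantum Hall state at filling $N/2p$. In that language (A4) is the unique fusion condition of [WW].

### 1.2. Central charge

**Definition 1.3.** An algebra *has central charge* $c\in\mathbb C^\times\cup\{\infty\}$ if, for every $a$ and every product $X=\psi_{a_1}(z_1)\cdots\psi_{a_m}(z_m)$ of total charge zero,
$$
\langle\psi_a(x)\psi_{-a}(y)X\rangle=\frac{C_{a,-a}}{(x-y)^{2\Delta_a}}\Bigl(\langle X\rangle+\frac{2\Delta_a}{c}(x-y)^2\,\mathcal T(y)\langle X\rangle+O((x-y)^3)\Bigr), \tag{1.4}
$$
where
$$
\mathcal T(y)=\sum_j\Bigl(\frac{\Delta_{a_j}}{(y-z_j)^2}+\frac1{y-z_j}\frac{\partial}{\partial z_j}\Bigr).
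$$

In [ZF] the expansion (1.4) is one of the postulates. For $p=2$ we will derive it.

### 1.3. Main results

Let
$$
U_N=\{t\in\mathbb C:\ 1+t(n-1)(N-n)\ne0\ \text{ for }2\le n\le N-1\}.
$$

**Theorem 1.4.** *The isomorphism classes of $\mathbb Z_N$ parafermion algebras of the second series are in bijection with $U_N$. The algebra with parameter $t$ satisfies*
$$
\varphi_n=\frac{n(N+1-n)}{N}\bigl(1+t(n-1)(N-n)\bigr), \tag{1.5}
$$
*and it has the central charge $c$ given by*
$$
\frac1c=\frac{4+N(N-2)\,t}{4(N-1)}. \tag{1.6}
$$
*In particular, two algebras of the second series with the same central charge are isomorphic.*

Charge conjugation $\psi_a\to\psi_{-a}$ replaces $\varphi_n$ by $\varphi_{N+1-n}$, and so it preserves $t$. Hence every algebra of the second series is isomorphic to its conjugate.

The next theorem shows that the second series is the last one that is determined by the central charge for all $N$.

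**Theorem 1.5.** *Suppose that $p\ge4$, or that $p=N=3$. Then there are two non-isomorphic $\mathbb Z_N$ parafermion algebras of the $p$-th series with the same central charge.*

### 1.4. Scope of the paper

The following ingredients are known. The constants (1.5) are those of [ZF], written in a different parameter. The coset used in Section 5 is that of [GS]. In Section 4 we restrict a symmetric function to diagonals and count its forced zeros, a method due to Feigin and Stoyanovsky [FS].

The new results are the following.

* All correlation functions are determined by $t$.
* All of them exist, and satisfy the axioms, for every $t\in U_N$.
* The central charge does not determine the algebra in the higher series.

The main point of the uniqueness proof is that a cluster of $a$ currents $\psi_1$ is also a cluster of $N-a$ currents $\psi_{-1}$. This fixes one more term of its product with $\psi_{-1}$ than (A4) does, and that term is exactly what a count of zeros and poles needs. We do not study unitarity, and we do not decide whether Theorem 1.5 extends to $p=3$ with $N\ge4$.

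Section 2 collects the fusion formulas. Section 3 computes the structure constants, and Section 4 proves uniqueness. Section 5 proves existence and completes the proof of Theorem 1.4. Theorem 1.5 is proved in Section 6. Appendix A contains the details of the coset construction.

## 2. Fusion in terms of the rational correlators

In Sections 2–5 and Appendix A we take $p=2$. From (1.1),
$$
D_{a,b}=D_{-a,-b}=0\quad(a,b\ge0,\ a+b\le N),\qquad D_{a,-1}=-4\quad(1\le a\le N),\qquad D_{N,1}=4 .
$$
By (1.2), a change of representative has the effect
$$
R_{a+N,\mathbf a}(x,\mathbf z)=\Pi(x)\,R_{a,\mathbf a}(x,\mathbf z),\qquad \Pi(x)=\prod_j(x-z_j)^{4a_j}. \tag{2.1}
$$
We write $x^{[a]}$ for the variable $x$ repeated $a$ times. For $\epsilon=\pm1$ and $0\le a\le N$, set
$$
\rho^\epsilon_a=\prod_{j=1}^{a-1}C_{\epsilon,\epsilon j}.
$$

**Lemma 2.1.** *For $a,b\ge0$ with $a+b\le N$ we have*
$$
R_{\epsilon,\dots,\epsilon,\mathbf a}(x^{[a]},\mathbf z)=\rho_a^\epsilon\,R_{\epsilon a,\mathbf a}(x,\mathbf z),\qquad
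\rho^\epsilon_a\rho^\epsilon_b\,C_{\epsilon a,\epsilon b}=\rho^\epsilon_{a+b}. \tag{2.2}
$$
*Moreover $R_{1,\dots,1,\mathbf a}(x^{[N+1]},\mathbf z)=0$.*

*Proof.* There is no pole where two variables of charge $\epsilon$ meet, so such variables can be set equal in any order. Doing this one variable at a time and using (A4) gives the first formula. Forming two clusters first and then merging them gives the second. The last assertion follows from $D_{N,1}>0$. ∎

**Lemma 2.2.** *For $0\le a\le N-1$ and $\epsilon=\pm1$ we have*
$$
R_{\epsilon,\epsilon a,\mathbf a}(x,y,\mathbf z)=C_{\epsilon,\epsilon a}\,R_{\epsilon(a+1),\mathbf a}\Bigl(y+\frac{x-y}{a+1},\mathbf z\Bigr)+O((x-y)^2). \tag{2.3}
$$

*Proof.* The function $f(x_0,\dots,x_a)=R_{\epsilon,\dots,\epsilon,\mathbf a}(x_0,\dots,x_a,\mathbf z)$ is symmetric and regular near the diagonal. Its first partial derivatives therefore agree on the diagonal. Hence $f(x,y^{[a]})$ equals the value of $f$ at the centre of mass, up to $O((x-y)^2)$. Now apply (2.2) and divide by $\rho_a^\epsilon$. ∎

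**Proposition 2.3.** *For $1\le a\le N$ we have*
$$
R_{a,-1,\mathbf a}(x,w,\mathbf z)=\frac1{(x-w)^4}\Bigl(C_{-1,a}\,\frac{\Pi(x)}{\Pi(y)}\,R_{a-1,\mathbf a}(y,\mathbf z)+O((x-w)^2)\Bigr), \tag{2.4}
$$
*where $y=x+(w-x)/(N-a+1)$.*

*Proof.* By (2.1) the left side is $(x-w)^{-4}\,\Pi(x)\,R_{a-N,-1,\mathbf a}(x,w,\mathbf z)$. Apply (2.3) with $\epsilon=-1$ and with $N-a$ in place of $a$. Then use $R_{a-1-N,\mathbf a}(y,\mathbf z)=R_{a-1,\mathbf a}(y,\mathbf z)/\Pi(y)$. ∎

In Section 5 we will meet correlators whose constants are not known in advance to be nonzero. For that purpose we introduce a weaker notion.

**Definition 2.4.** A *weak algebra* is a collection of functions that satisfies (A1)–(A4) and (2.3), where only the constants $C_{a,-a}$ are required to be nonzero.

By Lemma 2.2, every algebra of the second series is a weak algebra. Lemma 2.1 and Proposition 2.3 hold for weak algebras with the same proofs.

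## 3. Four-point functions and the structure constants

### 3.1. The recursion for $\varphi_n$

**Proposition 3.1.** *For every weak algebra there is a unique $t\in\mathbb C$ such that (1.5) holds. All the $C_{a,b}$ are nonzero if and only if $t\in U_N$. If (1.4) holds, then $c$ is given by (1.6).*

*Proof.* Fix $1\le n\le N-1$ and send a point $Z$ of charge $-n$ to infinity. By (A3) and (A4), for $a+b=n$,
$$
\lim_{Z\to\infty}Z^{4n}R_{-n,a,b}(Z,u,v)=C_{n,-n}\,C_{a,b}\,(u-v)^{D_{a,b}}. \tag{3.1}
$$
Consider
$$
g(x,w)=\frac1{C_{1,-1}C_{n,-n}}\lim_{Z\to\infty}Z^{4n}R_{-n,-1,1,n}(Z,w,x,0).
$$
This function is homogeneous of degree $-4$. It is regular at $x=0$, and it has poles of order at most four at $w=0$ and at $w=x$. Thus
$$
g(x,w)=\frac{P(x/w)}{(w-x)^4},\qquad P(x)=\sum_{i=0}^4P_ix^i .
$$

We expand $g$ in the three channels. We use (2.3) for the first, (2.4) for the other two, and (3.1) for the resulting three-point functions:
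$$
\begin{aligned}
g(x,1)&=\varphi_{n+1}\Bigl(1-\frac x{n+1}\Bigr)^{-4}+O(x^2),\\
w^4g(1,w)&=\varphi_n\Bigl(1-\frac w{N-n+1}\Bigr)^{-4}+O(w^2),\\
(w-x)^4g(x,w)&=\Bigl(1+\frac{w-x}{Nx}\Bigr)^{-4n}+O((w-x)^2).
\end{aligned}
$$
These give
$$
\begin{gathered}
P_0=\varphi_{n+1},\qquad P_1=-\frac{4n}{n+1}\varphi_{n+1},\qquad
P_4=\varphi_n,\qquad P_3=-\frac{4(N-n)}{N-n+1}\varphi_n,\\
P(1)=1,\qquad P'(1)=\frac{4n}N .
\end{gathered} \tag{3.2}
$$
The coefficient $P_2$ does not occur in the identity $P'(1)-2P(1)=-2P_0-P_1+P_3+2P_4$. Substituting (3.2) into it, we obtain
$$
\frac{n-1}{n+1}\,\varphi_{n+1}-\frac{N-n-1}{N-n+1}\,\varphi_n=\frac{2n-N}N .
$$
With $\varphi_n=n(N+1-n)u_n/N$, this reads
$$
(n-1)(N-n)\,u_{n+1}-n(N-n-1)\,u_n=2n-N. \tag{3.3}
$$
We have $u_1=1$. Define $t$ by $u_2=1+t(N-2)$. Equation (3.3) for $2\le n\le N-1$ determines $u_3,\dots,u_N$, and $u_n=1+t(n-1)(N-n)$ solves it. This proves (1.5).

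If all the $C_{a,b}$ are nonzero, then so are the $\varphi_n$, and $t\in U_N$. Conversely, let $t\in U_N$. By (1.3) all the $C_{\pm1,a}$ are nonzero. Every pair of residues has representatives $(\epsilon a,\epsilon b)$ with $a,b\ge0$ and $a+b\le N$. Hence (2.2) shows that all the constants are nonzero.

Finally, assume (1.4). Take $n=1$ and put $\gamma=4/N$, so that $\Delta_1=(4-\gamma)/2$. Removing the factor in (1.2), we find
$$
x^{-\gamma}P(x)=1+\frac{2\Delta_1^2}{c}(1-x)^2+O((1-x)^3).
$$
By (3.2),
$$
P(x)=\varphi_2(1-x)^2+(4-\gamma)\,x^2(1-x)+x^4 .
$$
Comparing the terms of second order at $x=1$ gives
$$
\frac{2\Delta_1^2}c=\varphi_2+2\gamma-2-\frac{\gamma(\gamma-1)}2=\varphi_2+(\gamma-1)\Delta_1 .
$$
Since $\varphi_2=\Delta_1(1+t(N-2))$, this is (1.6). ∎

### 3.2. Normalization

Given an algebra of the second series, choose $s_1$ with $s_1^N\rho_N^+=1$, and rescale by $s_a=s_1^a\rho^+_a$. After this rescaling $C_{1,a}=1$ for all $a$. We call such an algebra *normalized*.

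In a normalized algebra $C_{-1,n}=\varphi_n$ for $1\le n\le N$. Put $\sigma_a=\varphi_1\cdots\varphi_a$. Since $\varphi_{N+1-n}=\varphi_n$, we have $\rho_a^-=\sigma_a$. Thus (2.2) gives
$$
C_{a,b}=1,\qquad C_{-a,-b}=\frac{\sigma_{a+b}}{\sigma_a\sigma_b}\qquad(a,b\ge0,\ a+b\le N). \tag{3.4}
$$

**Example 3.2.** For $N=3$ we get $\varphi_2=4(8-c)/(9c)$. This is the square of the structure constant of the spin $4/3$ algebra of [FZ].

## 4. Uniqueness of the correlation functions

For a normalized algebra, let
$$
K_n(z_1,\dots,z_n;w_1,\dots,w_n)=R_{1,\dots,1,-1,\dots,-1}(z_1,\dots,z_n,w_1,\dots,w_n).
$$
Let $\mathcal K_n$ be the space of functions $Q/\prod_{i,j}(z_i-w_j)^4$, where $Q$ is a polynomial that is symmetric in the $z_i$ and has degree at most $4n-4$ in each variable. By (A1), (A3) and (A4) we have $K_n\in\mathcal K_n$, and $K_1=(z_1-w_1)^{-4}$.

**Proposition 4.1.** *For each $n\ge1$ there is a polynomial $K_n(t)$ in $t$, of degree at most $n-1$ and with coefficients in $\mathcal K_n$, such that $K_n=K_n(t)$ in every normalized algebra with parameter $t$.*

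The proof rests on the following lemma. For $F\in\mathcal K_n$ and $1\le a\le n$, write
$$
F^{(a)}=F(x^{[a]},z_{a+1},\dots,z_n;w_1,\dots,w_n).
$$

**Lemma 4.2.** *Let $F\in\mathcal K_n$. Suppose that, for all $a$ and $j$, the function $F^{(a)}$ has a pole of order at most two along $x=w_j$. Then $F=0$.*

*Proof.* Suppose $F\ne0$, and let $a$ be the largest index with $F^{(a)}\ne0$.

If $a<n$, then $F^{(a+1)}=0$, so $F^{(a)}$ vanishes at $z_{a+1}=x$. By the symmetry of $F$,
$$
\frac{\partial F^{(a)}}{\partial z_{a+1}}\Big|_{z_{a+1}=x}=\frac1{a+1}\,\frac{\partial F^{(a+1)}}{\partial x}=0 .
$$
Hence $F^{(a)}$ vanishes to order at least two along $x=z_i$ for each $i>a$.

Fix generic values of all the variables except $x$. Then $F^{(a)}$ is a nonzero rational function of $x\in\mathbb P^1$. It has at most $2n$ poles, counted with multiplicity. It has at least $2(n-a)$ zeros at the points $z_i$, $i>a$. By the degree bound on $Q$, it also has a zero of order at least $4a$ at infinity. Since $2(n-a)+4a>2n$, this is a contradiction. ∎

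*Proof of Proposition 4.1.* Define a linear map $L_n$ on $\mathcal K_n$ which records the following data:

* for $1\le a\le\min(n,N)$ and $1\le j\le n$, the coefficients of $(w_j-x)^{-k}$, $k\ge3$, in the Laurent expansion of $F^{(a)}$ in $w_j$ about $x$;
* if $n>N$, the function $F^{(N+1)}$.

If $L_nF=0$, then $F$ satisfies the hypothesis of Lemma 4.2, because $F^{(a)}=0$ for $a>N$. Thus $L_n$ is injective. Choose a linear left inverse $L_n'$. Neither map depends on the algebra.

Now let $n\ge2$ and consider a normalized algebra. By Lemma 2.1, $K_n^{(N+1)}=0$ if $n>N$. For $a\le N$, the function $K_n^{(a)}$ is a correlator with charge $a$ at $x$. Apply (2.4) to the pair $(x,w_j)$. On the right side we have $C_{-1,a}=\varphi_a$, and by Lemma 2.1 again
$$
R_{a-1,\mathbf a}(y,\mathbf z)=K_{n-1}(y^{[a-1]},z_{a+1},\dots,z_n;w_1,\dots,\widehat{w_j},\dots,w_n).
$$
The error term in (2.4) has a pole of order at most two, so $L_n$ does not see it. Therefore
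$$
L_nK_n=\sum_{a=1}^{\min(n,N)}\varphi_a\,M_{n,a}K_{n-1},
$$
where the $M_{n,a}$ are linear maps on $\mathcal K_{n-1}$ that are read off from (2.4) and do not depend on the algebra.

Define $K_1(t)=(z_1-w_1)^{-4}$ and
$$
K_n(t)=\sum_a\varphi_a(t)\,L_n'M_{n,a}K_{n-1}(t).
$$
Each $\varphi_a(t)$ has degree at most one by (1.5). The proposition follows by induction on $n$. ∎

**Corollary 4.3.** *Two normalized algebras with the same parameter $t$ have the same correlation functions.*

*Proof.* Take representatives $0\le a_i\le N-1$, with $a_1+\dots+a_k=mN$. By (2.2), (1.2) and (A2),
$$
K_{mN}\bigl(z_1^{[a_1]},\dots,z_k^{[a_k]};w_1^{[N]},\dots,w_m^{[N]}\bigr)
=\sigma_N^{\,m}\,\frac{\prod_{i<j}(w_i-w_j)^{4N}}{\prod_{i,j}(z_i-w_j)^{4a_i}}\;R_{\mathbf a}(\mathbf z), \tag{4.1}
$$
with the convention $K_0=1$. Since $\sigma_N\ne0$, this determines $R_{\mathbf a}$. ∎

## 5. Coset realization and continuation in the parameter

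The cosets of [GS] supply infinitely many values of $t$. We need them in the following form, which is proved in Appendix A.

**Proposition 5.1.** *For every integer $l\ge2N+1$ there is a weak algebra that satisfies (1.4) with*
$$
c_l=(N-1)\Bigl(1-\frac{N(N-2)}{(l+N-2)(l+N)}\Bigr).
$$

*Proof of Theorem 1.4.* By Proposition 3.1 and Corollary 4.3, the parameter $t$ defines an injective map from the set of isomorphism classes to $U_N$, and (1.5) holds. It remains to construct, for every $t\in U_N$, an algebra with parameter $t$ that satisfies (1.4).

By Proposition 3.1 and (1.6), the weak algebra of Proposition 5.1 has the parameter
$$
t_l=\frac4{l(l+2N-2)} .
$$
This number is positive, so it lies in $U_N$. Hence the weak algebra is an algebra of the second series, and we normalize it.

For arbitrary $t\in U_N$, define $\varphi_n$, $1/c$ and $C_{a,b}$ by (1.5), (1.6) and (3.4). Define $R_{\mathbf a}$ by (4.1), with $K_{mN}(t)$ on the left side, and pass to other representatives by (1.2). Each of these objects is a finite sum of terms $f(t)F$. Here $f$ is a rational function without poles on $U_N$, and $F$ is a rational function of the points that does not depend on $t$. Formula (4.1) shows that poles in the points occur only on diagonals.

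We must check that $R_{\mathbf a}$ does not depend on the auxiliary points $w_j$, and that the identities in (A1)–(A4) and (1.4) hold. After the factors in (1.2) are cleared, each of these assertions says that certain finite sums $\sum f(t)F$ vanish. For the expansions, these sums are Laurent coefficients. All the assertions are true at the infinitely many points $t=t_l$, by Proposition 4.1 and (4.1). Hence they are true for all $t\in U_N$.

Finally, the constants (3.4) are nonzero on $U_N$, and they reproduce (1.5). So we have an algebra with parameter $t$ and central charge (1.6). ∎

## 6. The series with $p\ge3$

### 6.1. Two constructions

Let $\mathcal P_N$ denote the algebra of the first series. By [ZF] it has
$$
c=c_0:=\frac{2(N-1)}{N+2},\qquad \varphi_2=\frac{2(N-1)}N .
$$

**Lemma 6.1.**

1. *The product of the correlators of two $\mathbb Z_N$ algebras, of series $p'$ and $p''$, defines an algebra of series $p'+p''$. Its invariant $\varphi_2$ is the product of those of the factors. If the factors have central charges with $c'/p'=c''/p''$, then the product has central charge $c'+c''$.*
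2. *The currents $\psi_{2a}$ of a $\mathbb Z_{2N}$ algebra of series $p$ and central charge $c$ form a $\mathbb Z_N$ algebra of series $2p$ and central charge $c$.*

*Proof.* In (1) the weights and the exponents in (1.2) add, and the constants $C_{a,b}$ multiply. Under the stated condition, the coefficient $2\Delta_a/c$ in (1.4) is the same for the two factors and for the product. Then (1.4) follows from the Leibniz rule.

In (2) the current $\psi_{2a}$ has weight $2pa(N-a)/N$, and the exponent in (1.2) is $4pa_ia_j/N$. All the axioms are inherited. ∎

**Example 6.2.** The square of $\mathcal P_N$ and the even part of $\mathcal P_{2N}$ both belong to the second series. By Theorem 1.4 they are the algebras with $t=1/N$ and $t=4/(2N-1)$, respectively.

### 6.2. Proof of Theorem 1.5

**Case $p=N=3$.** The cube of $\mathcal P_3$ has $c=12/5$ and $\varphi_2=(4/3)^3$.

For the second algebra, take three commuting Virasoro fields $T_0,T_1,T_2$, each of central charge $4/5$, and put
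$$
\psi_{\pm1}=\sum_je^{\pm2\pi ij/3}\,T_j .
$$
These fields have weight $2$. The Virasoro operator product shows that they form an algebra of the third series with $c=12/5$. Its constants are $C_{1,1}=C_{-1,-1}=2$ and $C_{1,-1}=6/5$. Thus $\varphi_2=10/3\ne(4/3)^3$.

**Case $p=4$.** The fourth power $\mathcal A$ of $\mathcal P_N$ has central charge $4c_0$ and
$$
\varphi_2(\mathcal A)=\frac{16(N-1)^4}{N^4}.
$$
By Theorem 1.4 there is a $\mathbb Z_{2N}$ algebra of the second series with central charge $4c_0$. Indeed, (1.6) with $2N$ in place of $N$ gives
$$
t=\frac{2N^2-5N+6}{8N(N-1)^2}>0 .
$$
Let $\mathcal B$ be its even part. It belongs to the fourth series and has central charge $4c_0$.

Write $C_{a,b}$, $\varphi_n$ and $u_n=1+t(n-1)(2N-n)$ for the constants of the normalized $\mathbb Z_{2N}$ algebra. By (3.4),
$$
\varphi_2(\mathcal B)=\frac{C_{2,2}\,C_{-2,4}}{C_{2,-2}}=\frac{\varphi_3\varphi_4}{\varphi_2}=\frac{6(N-1)(2N-3)}{N(2N-1)}\cdot\frac{u_3u_4}{u_2}.
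$$
Here
$$
u_2=\frac{3(2N^2-3N+2)}{4N(N-1)},\qquad u_3=\frac A{4N(N-1)^2},\qquad u_4=\frac B{4N(N-1)^2}
$$
with integers $A$ and $B$. The equality $\varphi_2(\mathcal A)=\varphi_2(\mathcal B)$ would therefore give
$$
N^2(2N-3)\,AB=32\,(N-1)^6(2N-1)(2N^2-3N+2).
$$
The odd number $2N-3\ge3$ is coprime to each factor on the right. Hence $\mathcal A$ and $\mathcal B$ are not isomorphic.

**Case $p>4$.** Multiply each of $\mathcal A$ and $\mathcal B$ by $p-4$ copies of $\mathcal P_N$. By Lemma 6.1 both products have central charge $pc_0$, and their invariants $\varphi_2$ still differ. ∎

## Appendix A. Details of the coset construction

In this appendix we prove Proposition 5.1.

### A.1. The vertex algebra

Equip $\mathfrak g=\mathfrak{so}_N$ with the form $\frac12\operatorname{tr}(xy)$. Let $L_l$ be the unitary affine vertex algebra of level $l$. Let $\mathcal F\cong V_{\mathbb Z^N}$ be the algebra of $N$ complex free fermions $\xi_i,\xi_i^*$, on which $\widehat{\mathfrak g}$ acts at level two. Let $\mathcal V$ be the $O(N)$-invariant part of the commutant of the diagonal $\widehat{\mathfrak g}$ in $L_l\otimes\mathcal F$. By the coset construction [GKO], $\mathcal V$ is a unitary vertex operator algebra of central charge
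$$
N+\frac{N(N-1)}2\Bigl(\frac l{l+N-2}-\frac{l+2}{l+N}\Bigr)=c_l+1 .
$$

It contains the current $J$ equal to half the fermion number current, with $[J_m,J_n]=\frac N4m\,\delta_{m+n,0}$. Since $-1\in O(N)$, the eigenvalues of $J_0$ are integers. We call them charges. Subtracting the Sugawara field of $J$ from the conformal field leaves a Virasoro field $T$ of central charge $c_l$, which commutes with $J$.

Let $\Omega_a$ be the space of vectors of charge $a$ that are killed by all $J_n$ with $n>0$. Then $\mathcal V$ is freely generated from $\Omega=\bigoplus_a\Omega_a$ by the negative modes of $J$. On $\Omega_a$ we have $T_0=L_0-2a^2/N$.

Put $\beta=(2,\dots,2)\in\mathbb Z^N$. The vectors $e^{\pm\beta}$ commute with $\widehat{\mathfrak{sl}}_N$, and $O(N)$ acts on them by $\det^{\pm2}=1$. So they lie in $\mathcal V$. They have charge $\pm N$ and weight $2N$, and they commute with $T$. We normalize them so that, for $v_j\in\Omega_{a_j}$,
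$$
\Bigl\langle e^\beta(x)\,e^{-\beta}(y)\prod_jv_j(z_j)\Bigr\rangle=(x-y)^{-4N}\prod_j\Bigl(\frac{x-z_j}{y-z_j}\Bigr)^{4a_j}\Bigl\langle\prod_jv_j(z_j)\Bigr\rangle . \tag{A.1}
$$
This is the usual formula for lattice vertex operators. It holds because $(x-y)^{4N}e^\beta(x)e^{-\beta}(y)$ is a normally ordered exponential of $J$. For the same reason, the leading coefficients of $e^{\pm\beta}(x)$ give mutually inverse isomorphisms of $T$-modules $\Omega_a\cong\Omega_{a+N}$.

### A.2. The lowest weight spaces

**Lemma A.1.** *The lowest $T_0$-eigenvalue on $\Omega_a$ is $\Delta_a$, and its eigenspace is a line $\mathbb CE_a$. If $a\not\equiv0\pmod N$, the eigenspace for $\Delta_a+1$ is spanned by $T_{-1}E_a$. In $\Omega_0$ the eigenspace for $1$ is zero, and the eigenspace for $2$ is spanned by $T$.*

*Proof.* We may assume $0\le a\le N-1$. Let $\mathfrak g_-$ be the Lie algebra of negative modes, acting diagonally. The vectors of $L_l\otimes\mathcal F$ that are killed by the positive modes form the orthogonal complement of $\mathfrak g_-(L_l\otimes\mathcal F)$. In weights at most $l$ we have $L_l=U(\mathfrak g_-)$, and the space of coinvariants of $U(\mathfrak g_-)\otimes\mathcal F$ is $\mathcal F$. Hence $\mathcal V$ and $\mathcal F^{O(N)}$ have the same dimension in every charge and every weight at most $l$.

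By the first fundamental theorem of invariant theory, $\mathcal F^{O(N)}$ is spanned by monomials in
$$
B_{ij}=\partial^i\xi\cdot\partial^j\xi\ \ (i<j),\qquad M_{ij}=\partial^i\xi\cdot\partial^j\xi^*,\qquad B^*_{ij}=\partial^i\xi^*\cdot\partial^j\xi^*\ \ (i<j).
$$
The weight minus twice the charge equals $i+j-1$, $i+j+1$ and $i+j+3$, respectively. In charge $a$ we therefore find the following.

* There is no vector of weight less than $2a$.
* Weight $2a$ is spanned by $B_{01}^a$, which is nonzero.
* Weight $2a+1$ is spanned by $B_{01}^aM_{00}$ and, if $a>0$, by $B_{01}^{a-1}B_{02}$.
* For $a=0$, weight $2$ is spanned by $M_{00}^2$, $M_{01}$ and $M_{10}$.

Removing the $J$-descendants gives the dimension of the lowest eigenspace and the required upper bounds for the others. The vectors $T_{-1}E_a$ (for $a\ne0$) and $T$ are nonzero, because $\Delta_a>0$ and $c_l>0$. ∎

### A.3. Proof of Proposition 5.1

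Take $E_0$ to be the vacuum. Choose the $E_a$, $a\in\mathbb Z$, so that they correspond under the isomorphisms $\Omega_a\cong\Omega_{a+N}$. For $\sum a_i=0$, put
$$
R_{\mathbf a}(\mathbf z)=\langle E_{a_1}(z_1)\cdots E_{a_m}(z_m)\rangle,
$$
and define the correlators of the $\psi_a$ by (1.2). Letting $x\to z_i$ and $y\to z_k$ in (A.1) shows that these correlators do not change under $(a_i,a_k)\to(a_i+N,a_k-N)$. So they depend only on the residues of the $a_i$.

Axioms (A1)–(A3) hold because the $E_a$ are mutually local quasi-primary fields of weight $H_a$. For representatives with nonzero sum, (A1) follows from (2.1), whose exponents are even.

The field of a vector in $\Omega_a$ is the product of a vertex operator of the free boson and a field acting on $\Omega$. The latter fields make $\Omega$ a generalized vertex algebra with Virasoro field $T$ [DL], [Li]. The bosonic operators contribute exactly the factor in (1.2). Thus $\psi_a$ is the field of $E_a$ on $\Omega$, and the expansion of $\psi_a(x)\psi_b(y)$ runs over $\Omega_{a+b}$, graded by $T_0$. Lemma A.1 now gives (A4), with constants that may vanish. We have $C_{a,-a}\ne0$, because the invariant bilinear form of $\mathcal V$ pairs $\Omega_a$ and $\Omega_{-a}$ nondegenerately.

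Next we verify (2.3). Let $0\le a\le N-2$. By Lemma A.1, the first subleading term of $\psi_\epsilon(x)\psi_{\epsilon a}(y)$ is a multiple of $\partial\psi_{\epsilon(a+1)}(y)$. Applying $T_1$ shows that its coefficient is
$$
C_{\epsilon,\epsilon a}\,\frac{\Delta_{a+1}+\Delta_1-\Delta_a}{2\Delta_{a+1}}=\frac{C_{\epsilon,\epsilon a}}{a+1}.
$$
For $a=N-1$ there is no such term, and $\psi_0$ is constant. In both cases the expansion is, to first order, the leading field evaluated at $y'=y+(x-y)/(a+1)$. The bosonic factor has the same property, since
$$
(x-z)(y-z)^a=(y'-z)^{a+1}+O((x-y)^2).
$$
This proves (2.3).

Finally, by Lemma A.1 the only fields of weight at most two in $\psi_a(x)\psi_{-a}(y)$ are $1$ and $T$. Applying $T_2$ gives the coefficient $2\Delta_aC_{a,-a}/c_l$ for $T$. The $\psi_b$ are primary, so the Virasoro Ward identity gives (1.4). ∎

## References

[DJS] Vl. S. Dotsenko, J. L. Jacobsen and R. Santachiara, *Parafermionic theory with the symmetry $Z_N$, for $N$ odd*, Nucl. Phys. B 664 (2003); *Parafermionic theory with the symmetry $Z_N$, for $N$ even*, Nucl. Phys. B 679 (2004).

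[DL] C. Dong and J. Lepowsky, *Generalized Vertex Algebras and Relative Vertex Operators*, Progress in Mathematics 112, Birkhäuser, 1993.

[ERS] B. Estienne, N. Regnault and R. Santachiara, *Clustering properties, Jack polynomials and unitary conformal field theories*, Nucl. Phys. B 824 (2010).

[FS] B. L. Feigin and A. V. Stoyanovsky, *Quasi-particles models for the representations of Lie algebras and geometry of flag manifold*, arXiv:hep-th/9308079.

[FZ] V. A. Fateev and A. B. Zamolodchikov, *Representations of the algebra of "parafermion currents" of spin 4/3 in two-dimensional conformal field theory*, Theor. Math. Phys. 71 (1987).

[GKO] P. Goddard, A. Kent and D. Olive, *Unitary representations of the Virasoro and super-Virasoro algebras*, Commun. Math. Phys. 103 (1986).

[GS] P. Goddard and A. Schwimmer, *Unitary construction of extended conformal algebras*, Phys. Lett. B 206 (1988).

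[Li] H. Li, *On abelian coset generalized vertex algebras*, Commun. Contemp. Math. 3 (2001).

[LWWW] Y.-M. Lu, X.-G. Wen, Z. Wang and Z. Wang, *Non-Abelian quantum Hall states and their quasiparticles: from the pattern of zeros to vertex algebra*, Phys. Rev. B 81 (2010), arXiv:0910.3988.

[RR] N. Read and E. Rezayi, *Beyond paired quantum Hall states: parafermions and incompressible states in the first excited Landau level*, Phys. Rev. B 59 (1999).

[SRR] S. H. Simon, E. H. Rezayi and N. Regnault, *Quantum Hall wave functions based on $S_3$ conformal field theories*, Phys. Rev. B 81 (2010).

[WW] X.-G. Wen and Z. Wang, *Classification of symmetric polynomials of infinite variables: construction of Abelian and non-Abelian quantum Hall states*, Phys. Rev. B 77 (2008), arXiv:0801.3291.

[ZF] A. B. Zamolodchikov and V. A. Fateev, *Nonlocal (parafermion) currents in two-dimensional conformal quantum field theory and self-dual critical points in $Z_N$-symmetric statistical systems*, Sov. Phys. JETP 62 (1985).
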